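# Trace class nest algebras are finite sums of primary spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the trace class operators leaving a nest invariant form a Banach space which is, in a unique way, a finite direct sum of incomparable primary spaces. It is primary for every uncountable nest, and for all well-ordered nests outside one exceptional isomorphism class.

**Les algèbres de nid de la classe de trace sont sommes finies d'espaces primaires**

**Résumé.** On décompose de façon unique toute algèbre de nid de la classe de trace en somme finie d'espaces primaires incomparables. Pour un nid non dénombrable, il n'y a qu'un seul terme.

---

This note is concerned with the primarity of nest algebras in the trace class $S^1$. A *nest* $\mathcal N$ is a complete chain of orthogonal projections, containing $0$ and $1$, on a separable infinite-dimensional complex Hilbert space. Its *intervals* are the differences of its elements, and its *atoms* are the minimal nonzero intervals. Put
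$$T^1(\mathcal N)=\{x\in S^1:\ xP=PxP\text{ for all }P\in\mathcal N\}.$$
We write $T^1(\mathbb N)$ for the usual triangular trace class. A Banach space $Y$ is *primary* if $Y\cong Y_0\oplus Y_1$ forces $Y\cong Y_0$ or $Y\cong Y_1$. It has the *primary factorization property* (PFP, see [1]) if, for every operator $A$ on $Y$, the identity factors through $A$ or through $I-A$.

The classical model is that all separable $C(K)$ spaces are primary, by work of Lindenstrauss and Pełczyński, Alspach and Benyamini, and Billard (see the catalogue in [1]). Arazy proved that $S^1$ and $T^1(\mathbb N)$ are primary [2, 3]. Arias [4] proved that nest algebras in $B(H)$ are primary, and found three non-isomorphic ones in the trace class. Recently Huang, Sukochev and Yu [9] showed that, on both $S^1$ and $T^1(\mathbb N)$, the operators fixing no copy of the space form an ideal, and every copy of the space contains a complemented copy. In particular these two spaces have the PFP. To my knowledge, primarity was open beyond these two isomorphism classes and their direct sum, even for the Volterra nest on $L^2(0,1)$.

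**Theorem.** *For every nest $\mathcal N$,*
$$T^1(\mathcal N)\cong T^1(\mathcal N_1)\oplus\dots\oplus T^1(\mathcal N_n),$$
*where the summands are primary, have the PFP, and none is isomorphic to a complemented subspace of another. Such a decomposition is unique up to order and isomorphism. Moreover $n=1$ if $\mathcal N$ is uncountable, or if $\mathcal N$ is well ordered and has infinitely many orthogonal intervals of infinite rank.*

More precisely, we compress an arbitrary operator to a Schur multiplier given by a function on a tree. This function can oscillate only a bounded number of times along a branch. Both steps rest on the fact that the triangular projection $\Delta_d$ on $S^1_d$ has norm of order $\ln d$ [10].

We need some notation. All orders are total and countable, and $L\hookrightarrow M$ denotes order embedding. The order $\omega L$ is obtained by replacing each point of $L$ by a copy of $\omega$, and $L^k$ is the lexicographic power. An order is *scattered* if it contains no copy of $\mathbb Q$. We write $Y\prec Z$ if $Y$ is isomorphic to a complemented subspace of $Z$.

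We use Pełczyński's method [13] in the following form. If $\ell_1(W)\prec W$, then $W\cong\ell_1(W)$. In that case $W\prec Y$ implies $Y\cong Y\oplus W$, and $Y\prec W\prec Y$ implies $Y\cong W$. If such a $W$ has the PFP, it is therefore primary. The spaces $S^1$ and $T^1(\mathbb N)$ are of this kind.

Let $X(L)$ be the closed span in $S^1(\ell_2(L))$ of the matrix units $e_{st}$, $s<t$. Let $W(L)$ be the space of trace class operators on $\ell_2(L)\otimes\ell_2$ whose $(s,t)$ block vanishes unless $s<t$. Both increase with $L$ for $\prec$. Also $X(L)\prec W(L)$ and $\ell_1(W(L))\prec W(L)$. If $L=\sum_{i\in M}L_i$, the block diagonal projection gives
$$X(L)\prec\Big(\sum X(L_i)\Big)_{\ell_1}\oplus W(M),\qquad W(L)\prec\Big(\sum W(L_i)\Big)_{\ell_1}\oplus W(M).\tag{1}$$
It also gives $W(M)\prec X(L)$ when all the $L_i$ are infinite.

By transposition, $W(\omega^*)\cong W(\omega)$, where $\omega^*$ is the reverse of $\omega$. So for infinite $L$ we have $\ell_1(S^1)\prec W(\omega)\prec W(L)$, and
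$$W(L)\cong X(\omega L)\cong W(L^k).\tag{2}$$
For infinite $L$, adding the diagonal blocks also shows that $W(L)$ is isomorphic to a space $T^1(\mathcal N)$.

The *pure* orders form the smallest class which contains the one-point order $1$, and which contains $P_0+P_1+\cdots$ and $\cdots+P_1+P_0$ whenever it contains $1=P_0\hookrightarrow P_1\hookrightarrow\cdots$. We use two theorems on orders.

* Hausdorff [15]: the nonempty scattered orders are generated from $1$ by finite sums, $\omega$-sums and $\omega^*$-sums.
* Laver [11]: every sequence of countable orders has terms $L_i\hookrightarrow L_j$ with $i<j$.

The first assertion below is a form of Laver's decomposition theorem [12]. We include a proof.

**Lemma 1.** *A scattered order $L$ has a finite partition into sets $L_j$ with $L_j\hookrightarrow P_j\hookrightarrow L$ and $P_j$ pure. If $L$ is infinite, then $W(L)\cong\bigoplus_jW(P_j)$.*

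*Proof.* For pure $P$, let $\mathcal S(P)$ be the class of orders which embed in a finite sum of copies of $P$. Let $\hat P$ be the chain of initial segments of $P$. We first show, by induction on $P$, that $\mathcal S(P)$ contains $\hat P$ and contains any order covered by finitely many members of $\mathcal S(P)$.

This is clear for $P=1$. By symmetry, let $P=Q_0+Q_1+\cdots$. Observe that
$$\text{an $\omega$-sum of members of }\textstyle\bigcup_n\mathcal S(Q_n)\text{ embeds in }P.\tag{3}$$
Thus $\hat P\hookrightarrow(\sum\hat Q_n)+1\hookrightarrow P+1$.

Next let $M=M_1\cup\dots\cup M_k$ with $M_i\hookrightarrow P$. For $y\in M_i$, let $h_i(y)$ be the index of the summand containing its image. For $x\in M$ put
$$g_i(x)=\sup\{h_i(y):y\in M_i,\ y\le x\},\qquad \sup\emptyset=0.$$
Then $M$ splits into at most $k+1$ intervals on which $\{i:g_i<\infty\}$ is constant. On each interval, the sum of the finite $g_i$ is nondecreasing. Its $n$th level set is covered by $k$ sets which embed in $Q_0+\dots+Q_n$, so it lies in $\mathcal S(Q_n)$. By (3), each interval embeds in $P$.

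We obtain the partition by Hausdorff's induction. Finite sums are trivial, so by symmetry let $L=\sum_{n<\omega}K_n$. Let $\mathcal F_n$ be the finite family of pure orders obtained for $K_n$. By Laver's theorem, there is $N$ such that every member of $\mathcal F=\bigcup_{n\ge N}\mathcal F_n$ embeds in infinitely many $K_n$. The first $N$ summands keep their own partitions.

The family $\mathcal F$ has no infinite antichain, so it is a finite union of upward directed families $\mathcal I_j$. Choose a cofinal sequence $Q_1\hookrightarrow Q_2\hookrightarrow\cdots$ in $\mathcal I_j$. Then $P_j=1+Q_1+Q_2+\cdots$ is pure and embeds in $L$. Assign each part of each $K_n$, $n\ge N$, to an index $j$ such that its pure order lies in $\mathcal I_j$. Let $L_j$ be the union of the parts assigned to $j$. Each $L_j\cap K_n$ lies in some $\mathcal S(Q_m)$, so $L_j\hookrightarrow P_j$ by (3).

Finally let $L$ be infinite, and fix embeddings $f_j:L_j\to P_j$. For $s\in L$, let $\phi(s)\in\hat P_j$ be generated by $\{f_j(t):t\in L_j,\ t\le s\}$. For $t\in L_j$, we have $s<t$ if and only if $\phi(s)\subsetneq\phi(t)$. The part of $W(L)$ with columns in $L_j$ is therefore a compression of $W(\hat P_j)$. By (1), $W(\hat P_j)\prec W(P_j)\oplus W(\omega)$. Some $P_j$ is infinite, so $W(L)\prec\bigoplus W(P_j)\prec W(L)$. ∎

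The next lemma is a routine reduction; see [4] for earlier isomorphisms of this kind.

**Lemma 2.** *If $\mathcal N$ is uncountable, then $T^1(\mathcal N)\cong W(\mathbb Q)$. If $\mathcal N$ is countable and has infinitely many orthogonal intervals of infinite rank, then $T^1(\mathcal N)\cong W(L)$, where $L$ is the order of its atoms. Otherwise $T^1(\mathcal N)$ is isomorphic to $S^1$, $T^1(\mathbb N)$ or their direct sum.*

*Proof.* A faithful normal state identifies $\mathcal N$ with a compact subset of $[0,1]$. Hence $\mathcal N$ consists of the spectral projections of the sets $[0,t]$ and $[0,t)$ for some operator $0\le h\le1$.

Suppose $\mathcal N$ is uncountable. It then has nonzero orthogonal intervals ordered like $\mathbb Q$. Choosing a unit vector in each gives $W(\mathbb Q)\prec X(\mathbb Q)\prec T^1(\mathcal N)$.

For the converse, let $D\subset[0,1]$ be countable, dense, and contain the eigenvalues of $h$. Let $h'$ be diagonal, with each point of $D$ as an eigenvalue of infinite multiplicity. The spectral nests of $h\oplus h'$ and $h'$ are order isomorphic, and their nonzero intervals all have infinite rank. Davidson's theorem [7] says that an order isomorphism of nests which preserves the ranks of intervals is implemented by an invertible operator. Hence $T^1(\mathcal N)\prec\ell_1(S^1)\oplus W(D)\prec W(\mathbb Q)$.

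In the second case, $\mathcal N$ is atomic and $L$ is infinite and scattered. We have
$$X(L)\prec T^1(\mathcal N)\prec W(L),\qquad W(\omega)\prec T^1(\mathcal N).$$
Let $P\hookrightarrow L$ be infinite and pure. By induction, dropping the finite summands, $P$ embeds in a suborder of itself of the form $\sum_{i\in M}B_i$ with $B_i\in\{\omega,\omega^*\}$. Thus $W(P)\prec W(\omega)\oplus W(M)$ and $W(M)\prec X(P)\prec T^1(\mathcal N)$. Pełczyński's method gives $W(P)\prec T^1(\mathcal N)$, and then Lemma 1 gives $T^1(\mathcal N)\cong W(L)$.

In the last case, $\mathcal N$ has finitely many accumulation points and finitely many atoms of infinite rank. It splits into finitely many intervals, each an atom or a monotone sequence of finite rank atoms. Such a sequence gives a space isomorphic to $T^1(\mathbb N)$, since each of the two is complemented in the other. All remaining blocks are isomorphic to $S^1$ or to a Hilbert space. ∎

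We now introduce the trees. By definition, a pure order is the set of leaves of a well-founded tree. The children $\nu0,\nu1,\dots$ of each internal node are in increasing or decreasing order, and $\nu0$ is a leaf. We also consider the tree in which all children are in increasing order, the even ones being leaves and the odd ones internal. Its leaves form an order $P_\infty$ containing $P_\infty+1+P_\infty$, hence containing $\mathbb Q$. Thus $W(P_\infty)\cong W(\mathbb Q)$.

Fix $P$, either infinite and pure or equal to $P_\infty$. Call the internal nodes of its tree *joints* and its leaves *twigs*. Give each twig an increasing sequence of children. The leaves of the enlarged tree form $L=\omega P$. The leaves under a node $\nu$ form an interval $L_\nu$, and $s\wedge t$ denotes the deepest common ancestor of two leaves. Each internal node $\nu$ has two properties.

**(a)** $L_\nu$ embeds in $\bigcup_{n\ge N}L_{\nu n}$ for every $N$.

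**(b)** If a finite union of subsets of $L$ contains a copy of $L_\nu$, then one of the subsets does.

For pure $P$, (b) follows by induction and the pigeonhole principle. For the joints of $P_\infty$, it holds because a finite union of scattered sets is scattered.

A *corner* of $X(L)$ is the closed span of the $e_{st}$ with $s\in E$, $t\in F$, where $E<F$. For a function $c$ on the internal nodes, $M_c$ denotes the Schur multiplier with symbol $c(s\wedge t)$.

The following fact goes back to Bennett [6]. The proof extracts a triangular pattern recursively, as in Ricard [14].

**Lemma 3.** *Let $m$ be a bounded Schur multiplier on $S^1(\ell_2(F),\ell_2(E))$, and let $p,q$ be ultrafilters on $E,F$. Then $\lim_{s\to p}\lim_{t\to q}m(s,t)=\lim_{t\to q}\lim_{s\to p}m(s,t)$.*

*Proof.* We may assume that $p$ and $q$ are free. Call the two limits $a$ and $b$, and fix $\eta>0$. Choose distinct points $s_1,t_1,s_2,t_2,\dots$ successively, with $\lim_qm(s_i,\cdot)$ within $\eta$ of $a$ and $\lim_pm(\cdot,t_j)$ within $\eta$ of $b$. At each choice we can also arrange that $m(s_i,t_j)$ is within $\eta$ of $a$ for $i\le j$, and within $\eta$ of $b$ for $i>j$. Then $|a-b|\,\|\Delta_d\|\le2\|m\|+\eta d^2$. Let $\eta\to0$, and then $d\to\infty$. ∎

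For an increasing map $u:L\to L$, let $A_u$ be the compression of an operator $A$ to $X(u(L))$, viewed as an operator on $X(L)$. The next construction is related to Galvin's theorem on colourings of pairs of rationals (see [15]) and to Arazy's perturbation arguments [2, 3].

**Lemma 4.** *For every operator $A$ on $X(L)$ and every $\varepsilon>0$, there are $u$ and $c$ with $\|A_u-M_c\|\le\varepsilon$.*

*Proof.* Index the matrix units by unordered pairs, and let $a(\sigma,\tau)$ be the coefficient of $e_\tau$ in $Ae_\sigma$. Put $m(s,t)=m(t,s)=a(\{s,t\},\{s,t\})$. Averaging over changes of sign of rows and columns shows that $m$ is a Schur multiplier of norm at most $\|A\|$. Rows and columns are contractively complemented Hilbert spaces. So for every pair $\sigma$ and every point $z$,
$$\sum_w|a(\sigma,\{z,w\})|^2\le2\|A\|^2,\qquad\sum_w|a(\{z,w\},\sigma)|^2\le2\|A\|^2.\tag{4}$$
Write $m(s,q)=\lim_{t\to q}m(s,t)$ and $m(p,q)=\lim_{s\to p}m(s,q)$. By Lemma 3, $m(p,q)=m(q,p)$ whenever some member of $p$ lies entirely on one side of some member of $q$.

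An ultrafilter $p$ on $L$ is *adapted* to a leaf if it is principal. It is adapted to an internal node $\nu$ with increasing children if all its members contain a copy of $L_\nu$ and
$$\{s:\{t:t>s\}\in p\}\in p.$$
For decreasing children, reverse the inequality. We need two observations.

First, every copy of $L_\nu$ belongs to an ultrafilter adapted to $\nu$. Indeed, by (a) and (b), its tails together with the complements of the sets containing no copy of $L_\nu$ have the finite intersection property.

Second, let $p$ be adapted to $\nu$, let $E\in p$, and let $\mu$ be a child of $\nu$. Then $E$ contains a copy $E'$ of $L_\mu$ and a set $E''\in p$ with $E'<E''$, or $E'>E''$ for decreasing children. This is because, in the increasing case, $L_\nu$ contains $L_\mu$ followed by a point.

Choose $\varepsilon_k>0$ with $\sum_{k\ge1}(k^3+7k)\varepsilon_k\le\varepsilon$. Enumerate the nodes, starting with the root at stage $0$, so that $\nu n$ comes after $\nu,\nu0,\dots,\nu(n-1)$. Each treated node $\nu$ receives a fixed adapted ultrafilter $p_\nu$, and a set $E_\nu\in p_\nu$ which may shrink later. Of any two current sets, one lies entirely before the other. For a leaf, $E_\nu=\{u(\nu)\}$. For an internal node, put $c(\nu)=m(p_\nu,p_\nu)$. The root starts with the set $L$.

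At stage $k$ we treat a child $\mu$ of a treated node $\nu$. Shrink $E_\nu$ so that, for all $s\in E_\nu$ and all treated $\rho$, including $\rho=\nu$,
$$|m(s,p_\rho)-m(p_\nu,p_\rho)|\le\varepsilon_k.\tag{5}$$

If $\mu$ is a leaf, let $F$ be the set of values of $u$ already chosen. Shrink $E_\nu$ further so that all its points $w$ satisfy
$$|a(\sigma,\{v,w\})|,\ |a(\{v,w\},\sigma)|\le\varepsilon_k\qquad(\sigma\subset F,\ v\in F),\tag{6}$$
$$\lim_{z\to p_\rho}|a(\{v,z\},\{w,z\})|<\varepsilon_k,\qquad\lim_{z\to p_\rho}|a(\{w,z\},\{v,z\})|<\varepsilon_k,\tag{7}$$
for all $v\in F$ and all treated internal $\rho$. The bounds (4) pass to the limit, so (6) and (7) exclude only finitely many points.

Now split $E_\nu$ by the second observation. Put $E_\mu=E'$, replace $E_\nu$ by $E''$, and choose $p_\mu\ni E_\mu$ by the first observation. If $\mu$ is a leaf and $w=u(\mu)$, shrink the sets $E_\rho$ of the internal nodes so that the inequalities (7), without the limits, hold for all $z\in E_\rho$. This completes the construction. The resulting map $u$ is increasing.

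We first estimate the diagonal of $A_u$. Let $\pi_k(s)$ be the deepest node at or above the leaf $s$ which has been treated by stage $k$. Put
$$m_k(s,t)=\begin{cases}m(p_{\pi_k(s)},p_{\pi_k(t)})&\text{if }\pi_k(s)\ne\pi_k(t),\\ c(s\wedge t)&\text{otherwise.}\end{cases}$$
Then $m_0(s,t)=c(s\wedge t)$, and $m_k(s,t)=m(u(s),u(t))$ for large $k$.

The difference $m_k-m_{k-1}$ vanishes unless $\{\pi_k(s),\pi_k(t)\}=\{\mu,\rho\}$, where $\mu$ is the node of stage $k$ and $\rho$ is an earlier node. For each $\rho$, these pairs form a corner. On it the difference is the constant $m(p_\mu,p_\rho)-m(p_\nu,p_\rho)$, also when $\rho=\nu$. By (5), this constant has modulus at most $\varepsilon_k$. So the diagonal of $A_u$ differs from $M_c$ by at most $\sum k\varepsilon_k$ in operator norm.

Next consider $a(\sigma,\tau)$ for distinct pairs $\sigma,\tau\subset u(L)$. Let $z$ be the most recently chosen point of $\sigma\cup\tau$. If $z$ lies in only one of the pairs, then (6) applies. Stage $k$ contributes at most $k^3$ such coefficients, each giving an operator of norm at most $\varepsilon_k$.

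Otherwise $\sigma=\{v,z\}$ and $\tau=\{w,z\}$ with $v\ne w$. Fix $v,w$, the later of the two being chosen at stage $k$. The coefficients for all later $z$ are at most $\varepsilon_k$, by (7) and the subsequent shrinking. There are three possible positions of $z$ relative to $v,w$. For each position we get a diagonal map from part of a row or column to part of a row or column. The total norm is at most $3\varepsilon_k$, and stage $k$ contributes at most $2k$ ordered pairs $(v,w)$. Summing all the errors proves the lemma. ∎

**Lemma 5.** *Suppose $\|M_c\|\le K$ on $X(L)$.*

*(i) If $|c|\ge1/3$ everywhere, then $M_c$ is invertible and $\|M_c^{-1}\|\le6+9K$.*

*(ii) A chain of joints along which $c$ lies alternately in the discs $|z|\le1/3$ and $|z-1|\le1/3$ has length at most a constant $R=R(K)$.*

*Proof.* (i) For finite $F$, the unit ball of $X(F)$ is the convex hull of the unit balls of its corners. This is the dual form of Arveson's distance formula [5]. So it suffices to bound the reciprocal of $m(s,t)=c(s\wedge t)$ on a finite corner $E\times F$.

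Let $s_0=\max E$ and $t_0=\min F$. Put $f(s)=m(s,t_0)$ and $g(t)=m(s_0,t)$. The node $s\wedge t$ is the higher of $s\wedge t_0$ and $s_0\wedge t$. Hence $m(s,t)\in\{f(s),g(t)\}$, which gives
$$\frac1{m(s,t)}=\frac1{f(s)}+\frac1{g(t)}-\frac{m(s,t)}{f(s)g(t)}.$$
This multiplier has norm at most $3+3+9K$.

(ii) Let $\nu_1,\dots,\nu_{2d+1}$ be such a chain, listed downwards. The child of $\nu_l$ leading to $\nu_{l+1}$ is a joint. It is therefore not $\nu_l0$, and has siblings on both sides. Choose a leaf $s_i$ under a left sibling at $\nu_{2i-1}$, and a leaf $t_j$ under a right sibling at $\nu_{2j}$, for $i,j\le d$.

Then $s_i<t_j$ for all $i,j$. With $a_i=c(\nu_{2i-1})$ and $b_j=c(\nu_{2j})$,
$$c(s_i\wedge t_j)-b_j=(a_i-b_j)1_{\{i\le j\}}.$$
We can write $a_i-b_j=\pm(1-x_i-y_j)$ with $|x_i|,|y_j|\le1/3$. By a Neumann series, the multiplier $1/(a_i-b_j)$ has norm at most $3$. Thus $\|\Delta_d\|\le3K+4$, which bounds $d$. ∎

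*Proof of the theorem.* The idea is to cut the tree into boundedly many layers, on each of which $M_c$ or $I-M_c$ is invertible.

Let $P$ and $L=\omega P$ be as above. Let $A$ be an operator on $W(P)\cong X(L)$, and put $K=\|A\|+2$. Apply Lemma 4 with an $\varepsilon\le1$ that will depend only on $K$. Both $M_c$ and $I-M_c$ then have norm at most $K$.

We give each joint a type. The root has type $0$ if $|c|\le1/3$ there, and type $1$ otherwise. Going down, type $1$ changes to $0$ at a joint where $|c|\le1/3$, and type $0$ changes to $1$ at a joint where $|c-1|\le1/3$. Otherwise the type is inherited. Thus $|c|\ge1/3$ on type $1$, and $|1-c|\ge1/3$ on type $0$.

The *generation* of a joint is the number of changes from the root down to that joint. By Lemma 5(ii), it is at most $R$. A *piece* is a connected component of the set of joints of one generation. The children of members of a piece $\Pi$ which lie outside $\Pi$ form an infinite ordered set $M_\Pi$. Each of these children has infinitely many leaves under it, so
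$$\overline{\operatorname{span}}\{e_{st}:s\wedge t\in\Pi\}=W(M_\Pi)\quad\text{isometrically.}$$

Let $D_r$ keep those $e_{st}$ for which $s\wedge t$ is a twig or a joint of generation at least $r$. This is a block diagonal projection, hence a contraction. The range of $D_r-D_{r+1}$ is the $\ell_1$-sum of the $W(M_\Pi)$ over the pieces of generation $r$.

Let $Q_i$ be the sum of the $D_r-D_{r+1}$ over the generations of type $i$, and let $Z_i$ be its range. Then $\|Q_i\|\le2(R+1)$ and $Z_0\oplus Z_1=W(P)$. Let $M_i$ be the ordered sum of the $M_\Pi$ of type $i$, enumerated in a finite or infinite sequence. If $M_i$ is nonempty, (1) gives
$$Z_i\prec W(M_i)\prec Z_i\oplus W(\omega)\prec Z_i.$$
So $Z_i\cong W(M_i)$, and this also holds when both spaces are zero.

Apply Lemma 5(i) to $M_cQ_1+I-Q_1$ and to $(I-M_c)Q_0+I-Q_0$. It shows that $M_c|_{Z_1}$ and $(I-M_c)|_{Z_0}$ have inverses bounded in terms of $K$ alone. So for $\varepsilon$ small in terms of $K$, the operators $Q_1A_u|_{Z_1}$ and $Q_0(I-A_u)|_{Z_0}$ are invertible. We have proved that
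$$W(P)\cong W(M_0)\oplus W(M_1),\tag{8}$$
where the identity of $W(M_1)$ factors through $A$, and that of $W(M_0)$ factors through $I-A$.

Suppose $P=P_\infty$. Take a joint of maximal generation. All joints below it belong to its piece $\Pi$, so $M_\Pi$ contains $\mathbb Q$. Hence $W(\mathbb Q)$ has the PFP.

Suppose $P=\omega^{\omega^\alpha}$, which is pure. Then $M_0$ and $M_1$ are ordinals; let $\mu$ be the larger. There are at most $R+1$ generations and each $M_\Pi$ has order type at most $\mu$, so $P\le\mu^{R+1}$. This forces $\mu\ge P$, and $W(P)$ has the PFP. Every infinite countable ordinal lies between $P$ and $P^k$ for some such $P$ and some $k$. With (2) and Lemma 2, this proves the last assertion of the theorem.

For the general case, suppose some $W(M)$, with $M$ infinite, is not a finite sum of spaces of this form having the PFP. By Laver's theorem, these spaces contain no infinite strictly decreasing sequence for $\prec$. So we may take $W(M)$ minimal among the counterexamples. The order $M$ is scattered, since $W(\mathbb Q)$ has the PFP.

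In any finite decomposition of $W(M)$ into spaces of this form, one summand is again a counterexample. By minimality, that summand is isomorphic to $W(M)$. Lemma 1 therefore gives $W(M)\cong W(P)$ with $P$ infinite and pure. For any $A$, one of the summands in (8) is then isomorphic to $W(P)$. So $W(P)$ has the PFP, a contradiction.

By Lemma 2 and the PFP of $S^1$ and $T^1(\mathbb N)$, every $T^1(\mathcal N)$ is thus a finite sum of trace class nest algebras with the PFP. Each summand is isomorphic to its own $\ell_1$-sum, so it is primary. A summand complemented in another is absorbed by it and can be deleted.

It remains to prove uniqueness. If $Y$ has the PFP and its identity factors through $B_1+\dots+B_k$, then by induction it factors through some $B_j$. Given two decompositions $\bigoplus Y_i\cong\bigoplus Y'_j$, each $i$ therefore yields $j$ and $i'$ with $Y_i\prec Y'_j\prec Y_{i'}$. Incomparability forces $i'=i$, and Pełczyński's method gives $Y_i\cong Y_j'$. ∎

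**Corollary.** *The algebra of bounded operators on $T^1(\mathcal N)$ has exactly $n$ maximal ideals, and $T^1(\mathcal N)$ is primary if and only if $n=1$. In particular, the trace class Volterra nest algebra is primary and its algebra of operators has a unique maximal ideal.*

Indeed, let $Y_j$ be the summands and $E_j$ the coordinate projections. Following Dosev and Johnson [8], let $\mathcal J_j$ consist of the operators through which the identity of $Y_j$ does not factor. By the PFP, $\mathcal J_j$ is a proper ideal, and it contains $E_i$ exactly when $i\ne j$. An ideal contained in no $\mathcal J_j$ contains every $E_j$, and hence the identity. So the $\mathcal J_j$ are exactly the maximal ideals. If $n\ge2$, then neither $Y_1$ nor $Y_2\oplus\dots\oplus Y_n$ is isomorphic to the whole space, by the uniqueness in the theorem.

The condition on well-ordered nests cannot be dropped. A basis ordered like $\omega+\omega$ gives $S^1\oplus T^1(\mathbb N)$, whose summands are incomparable by [9, 10]. By Lemma 2, this is the only non-primary space arising from a well-ordered nest. The theorem does not compute $n$ from the order type of an arbitrary countable nest.

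**References**

[1] A. Acuaviva, T. Kania, Primariness and the primary factorisation property, arXiv:2605.21711.

[2] J. Arazy, On large subspaces of the Schatten $p$-classes, *Compositio Math.* 41 (1980), 297–336.

[3] J. Arazy, Basic sequences, embeddings, and the uniqueness of the symmetric structure in unitary matrix spaces, *J. Funct. Anal.* 40 (1981), 302–340.

[4] A. Arias, Nest algebras in $c_1$, *J. Operator Theory* 29 (1993), 389–409.

[5] W. Arveson, Interpolation problems in nest algebras, *J. Funct. Anal.* 20 (1975), 208–233.

[6] G. Bennett, Schur multipliers, *Duke Math. J.* 44 (1977), 603–639.

[7] K. R. Davidson, Similarity and compact perturbations of nest algebras, *J. Reine Angew. Math.* 348 (1984), 72–87.

[8] D. Dosev, W. B. Johnson, Commutators on $\ell_\infty$, *Bull. London Math. Soc.* 42 (2010), 155–169.

[9] J. Huang, F. Sukochev, Z. Yu, Arazy-type decomposition theorem for bounded linear operators and commutators on the trace class, arXiv:2602.09579.

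[10] S. Kwapień, A. Pełczyński, The main triangle projection in matrix spaces and its applications, *Studia Math.* 34 (1970), 43–68.

[11] R. Laver, On Fraïssé's order type conjecture, *Ann. of Math.* 93 (1971), 89–111.

[12] R. Laver, An order type decomposition theorem, *Ann. of Math.* 98 (1973), 96–119.

[13] A. Pełczyński, Projections in certain Banach spaces, *Studia Math.* 19 (1960), 209–228.

[14] É. Ricard, $H^1$ n'a pas de base complètement inconditionnelle, arXiv:math/0009073.

[15] J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.
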